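\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[From $n^2$ to $n^3$]{From $n^2$ to $n^3$: Positive Charges in Maxwell's Problem with a Large Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of nondegenerate equilibrium points of the potential
$\sum\zeta_i|x-a_i|^{-2\alpha}$ of $n$ point charges is known to be bounded
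independently of $\alpha$. For positive charges in $\R^3$, both Maxwell's
formula and the Voronoi description of the limit $\alpha\to\infty$ suggest a
bound of order $n^2$. We prove that there is no such bound: if $\alpha$ is
large enough in terms of $n$, then $n$ positive charges in $\R^3$ can have
$n^3/54-O(n^2)$ nondegenerate equilibria. In the plane, where the Voronoi count
is linear, we obtain $\lfloor(n^2-1)/2\rfloor$ equilibria. In $\R^d$ we obtain
$c_dn^d$ equilibria of every Morse index less than $d$. The order of growth for
the Coulomb exponent $\alpha=1/2$ is not determined here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Maxwell \cite[\S113]{Ma} stated that $n$ point charges in $\R^3$ have at most
$(n-1)^2$ isolated equilibrium points. Gabrielov, D.~Novikov and Shapiro
\cite{GNS} extended the question to the potentials
\begin{equation}\label{eq:potential}
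  V_\alpha(x)=\sum_{i=1}^n\zeta_i\,|x-a_i|^{-2\alpha},
  \qquad x,a_i\in\R^d,\quad \alpha>0,
\end{equation}
and proved the bound $4^{n^2}(3n)^{2n}$, which involves neither $d$ nor
$\alpha$, for the number of nondegenerate equilibria. For three positive charges
and arbitrary $\alpha$ they obtained $12$. This was lowered to $6$ in
\cite{GNNS}, and then to the sharp value $4$ by Moran and Cordella \cite{MC}.

Maxwell's formula fails for five positive Coulomb charges, as shown by Arathoon,
Ball and Kvalheim \cite{ABK}, and the paper \cite{GNNS} ends by asking what
should replace it. Their example leaves its order of growth in place: iterating
it gives $10n-O(1)$ equilibria. The upper bound of Enciso and Peralta-Salas
\cite{EPS} for positive Coulomb charges has order $n^32^n$.

Large exponents have supplied the main prediction for the order of growth. By
\cite[Theorem~1.7]{GNS}, for a fixed generic configuration of positive charges
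and all large $\alpha$, the equilibria correspond to the so-called effective
cells of its Voronoi diagram. There are $O(n^{\lceil d/2\rceil})$ such cells,
and the examples of Edelsbrunner and Pach \cite{EP} show that this order is
attained. It is linear in the plane, and in $\R^3$ it agrees with Maxwell's. The
conjecture of \cite{GNS} that the Voronoi count remains an upper bound for
smaller exponents was refuted by particular configurations in \cite{EFO,Du}, but
these do not exceed the Voronoi order.

We show that positive charges exceed the Voronoi order in every dimension
$d\ge2$, and Maxwell's order in $\R^3$. Throughout, the points $a_i$ are distinct
and all $\zeta_i$ are positive. An \emph{equilibrium} is a critical point of
$V_\alpha$. The \emph{index} of a nondegenerate critical point is the number of
negative eigenvalues of the Hessian.

\begin{theorem}\label{thm:main}
For every $n$ there is $\alpha_0(n)$ such that the following holds for all
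$\alpha\ge\alpha_0(n)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If $n\ge14$, there are $n$ positive charges in $\R^3$ with at least
\[
  32\Bigl\lfloor\frac{n-2}{12}\Bigr\rfloor^3=\frac{n^3}{54}-O(n^2)
\]
nondegenerate equilibria.
\item If $n\ge2$, there are $n$ positive charges in $\R^2$ with at least
$\lfloor(n^2-1)/2\rfloor$ nondegenerate equilibria.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:general}
For every $d\ge2$ there are $c_d>0$ and $n_d$ with the following property. For
every $n\ge n_d$ and every $\alpha\ge\alpha_0(n,d)$, there are $n$ positive
charges in $\R^d$ with at least $c_dn^d$ nondegenerate equilibria of each of the
indices $0,1,\dots,d-1$.
\end{theorem}

In both theorems the configurations can be chosen to have finitely many
equilibria, all nondegenerate. The index $d$ cannot occur, because $V_\alpha$ is
subharmonic for $\alpha\ge(d-2)/2$. By Theorem~\ref{thm:main}(a), any replacement
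for Maxwell's formula that is valid for all exponents, as the bounds of
\cite{GNS,GNNS,MC} are, must be at least cubic. By Theorem~\ref{thm:general}, this
is so even if one counts only the local minima.

The proof uses $d$ groups of charges, and the number of equilibria is
proportional to the product of the sizes of the groups. The configuration changes
with $\alpha$, so there is no conflict with \cite[Theorem~1.7]{GNS}. As in
\cite{GNS}, we exploit the limit $\alpha\to\infty$. As in \cite{ABK}, we cancel
low-order Taylor terms and rescale to a model whose critical points are explicit.
The obstacle is that positive sums of exponentials, which describe distant
charges in this limit, are convex and cannot oscillate. We get around it by
eliminating one variable from a polynomial, which leaves the function $-1/u$. A
positive sum of $k$ exponentials can cancel the derivative of this function to
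order $2k$.

\section{Reduction to sums of exponentials}\label{sec:reduction}

A \emph{positive sum of length $N$} on $\R^m$ is a function
\begin{equation}\label{eq:positive-sum}
  G(z)=\sum_{j=1}^N c_je^{\ip{b_j}{z}},\qquad c_j>0,
\end{equation}
with distinct frequencies $b_j\in\R^m$. For any function $G$ on $\R^m$ we put
\[
  \widehat G(z)=e^{-|z|^2/2}G(z).
\]
If $G$ is a positive sum, then $\widehat G$ is a mixture of translates of one
Gaussian. For the problem of counting the local maxima of Gaussian mixtures, and
for lower bounds obtained with unequal covariances, see \cite{AEH}.

We repeatedly use the following consequence of the implicit function theorem,
which we call \emph{persistence}. Suppose that maps $\Psi_\nu$ converge to $\Psi$
in $C^1$ near a zero of $\Psi$ at which $D\Psi$ is invertible. Then the $\Psi_\nu$
eventually have zeros converging to that zero. In particular, if functions converge
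in $C^2$ near finitely many nondegenerate critical points of their limit, then they
eventually have as many distinct nondegenerate critical points, with the same
indices.

The theorems follow from two statements. The first raises the dimension by one and
copies all the critical points of $\widehat G$, at the price of one charge per
copy.

\begin{proposition}[Replication proposition]\label{prop:replication}
Let $d\ge2$ and let $G$ be a positive sum of length $N$ on $\R^{d-1}$. Suppose that
$\widehat G$ has at least $m_j$ nondegenerate critical points of index $j$, for
$0\le j\le d-1$. Let $\ell\ge1$. Then, for all sufficiently large $\alpha$, there
are $N+\ell$ positive charges in $\R^d$ with at least $\ell m_j$ nondegenerate
equilibria of index $j$, for $0\le j\le d-1$.
\end{proposition}

The second supplies the sums to be copied.

\begin{proposition}[Grid proposition]\label{prop:grid}
Let $k,r\ge1$ be integers.
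\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item There is a positive sum $G$ of length $k$ on $\R$ such that $\widehat G$ has
at least $k$ nondegenerate local maxima and $k-1$ nondegenerate local minima.
\item There is a positive sum $G$ of length at most $k+4r+2$ on $\R^2$ such that
$\widehat G$ has at least $kr$ nondegenerate critical points of each of the indices
$0$ and $1$.
\item If $d\ge3$ and $k$ is even, there is a positive sum $G$ on $\R^{d-1}$ of
length at most
\[
  (d-2)k+(2r+1)(2d-3)^{d-2}
\]
such that $\widehat G$ has at least $r(k/2)^{d-2}$ nondegenerate critical points of
each of the indices $0,\dots,d-1$.
\end{enumerate}
\end{proposition}

Together, Propositions~\ref{prop:replication} and \ref{prop:grid}(b) give, for all
large $\alpha$,
\begin{equation}\label{eq:cubic-count}
  2k\ell r\ \text{ equilibria from at most }\ k+\ell+4r+2\
  \text{ positive charges in }\R^3.
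\end{equation}
Proposition~\ref{prop:replication} is proved in Section~\ref{sec:wall}, and
Proposition~\ref{prop:grid} in Sections~\ref{sec:polynomials} and
\ref{sec:valley}. The theorems are deduced in Section~\ref{sec:genericity}.

\section{A spherical wall around a charge}\label{sec:wall}

Put $p=2\alpha$. When $p$ is large, a charge at a distance of order $p$ acts as an
exponential, while a nearby charge acts as a hard sphere. Write
$x=(t,z)\in\R\times\R^{d-1}$. For $1\le i\le\ell$, let $S_i$ be the unit sphere with
center $o_i=(3i,0)$.

\begin{lemma}[Wall lemma]\label{lem:wall}
Let $F(x)=\sum_{j=1}^Nc_je^{\ip{v_j}{x}}$ be a positive sum on $\R^d$ with all
$v_j\ne0$. Put $a_j=pv_j/|v_j|^2$ and
\begin{equation}\label{eq:configuration}
  V(x)=\sum_{j=1}^Nc_j|a_j|^p\,|x-a_j|^{-p}
       +\frac1p\sum_{i=1}^{\ell}|x-o_i|^{-p}.
\end{equation}
Let $x_0$ be a nondegenerate critical point of the restriction of $F$ to some
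$S_i$, and suppose that the outward normal derivative $\mu$ of $F$ at $x_0$ is
positive. Then, for all large $p$, the function $V$ has a nondegenerate critical
point $x_p$ of the same index, and $x_p\to x_0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Since $a_j/|a_j|^2=v_j/p$, we have
\begin{equation}\label{eq:far-charge}
  |a_j|^p|x-a_j|^{-p}
  =\Bigl(1-\frac{2\ip{v_j}{x}}p+\frac{|v_j|^2\ip xx}{p^2}\Bigr)^{-p/2}
  \longrightarrow e^{\ip{v_j}{x}}.
\end{equation}
If $\ip\cdot\cdot$ is extended bilinearly, the middle expression converges
uniformly on compact subsets of $\C^d$. Hence all its derivatives converge as well.
On the shell $1/2<|x-o_i|<3/2$, each of the other centers is at distance greater
than $3/2$. Their terms in \eqref{eq:configuration} therefore tend to zero there,
with all derivatives. Thus
\[
  H_p=V-\frac1p|x-o_i|^{-p}\longrightarrow F
  \qquad\text{in $C^2$ on the shell.}
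\]

Let $\eta\mapsto\omega(\eta)$ be a local parametrization of the unit sphere with
$x_0=o_i+\omega(0)$, and use the coordinates $(s,\eta)$ defined by
$x=o_i+e^s\omega(\eta)$. Then
\begin{equation}\label{eq:polar}
  V=H_p(s,\eta)+\frac{e^{-ps}}p .
\end{equation}
By hypothesis, $\partial_sF(0,0)=\mu>0$, $\partial_\eta F(0,0)=0$, and the matrix
$B=\partial_\eta^2F(0,0)$ is invertible. The point $(\sigma/p,\eta)$ is critical for
$V$ exactly when $(\sigma,\eta)$ is a zero of
\[
  \Psi_p(\sigma,\eta)
  =\bigl((\partial_sH_p)(\sigma/p,\eta)-e^{-\sigma},\
         (\partial_\eta H_p)(\sigma/p,\eta)\bigr).
\]
Near the point $(-\log\mu,0)$ these maps converge in $C^1$ to
\[
  \Psi(\sigma,\eta)
  =\bigl(\partial_sF(0,\eta)-e^{-\sigma},\ \partial_\eta F(0,\eta)\bigr).
\]
The map $\Psi$ vanishes at that point. Its Jacobian matrix there is block
triangular, with diagonal blocks $\mu$ and $B$. Persistence gives zeros
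$(\sigma_p,\eta_p)\to(-\log\mu,0)$ of $\Psi_p$, and hence critical points
$x_p\to x_0$ of $V$.

By \eqref{eq:polar}, the Hessian of $V$ at $x_p$ in the coordinates $(s,\eta)$ is
\[
  \begin{pmatrix}
    pe^{-\sigma_p}+O(1)&O(1)\\
    O(1)&B+o(1)
  \end{pmatrix}.
\]
Dividing the first row and the first column by $\sqrt p$ gives a congruent matrix
that tends to $\diag(\mu,B)$. So, for large $p$, the Hessian is invertible and has
the same index as $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:replication}]
For $\lambda>0$ put
\[
  F(t,z)=e^{\lambda t}G(\sqrt\lambda\,z).
\]
This is a positive sum of length $N$, with nonzero frequencies
$v_j=(\lambda,\sqrt\lambda\,b_j)$. Parametrize the open hemisphere
$S_i\cap\{t>3i\}$ by
\[
  \eta\longmapsto o_i+\Bigl(\sqrt{1-|\eta|^2/\lambda},\ \eta/\sqrt\lambda\Bigr),
  \qquad |\eta|^2<\lambda.
\]
In this parametrization the restriction of $F$ equals
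$e^{(3i+1)\lambda}g_\lambda(\eta)$, where
\[
  g_\lambda(\eta)=G(\eta)\exp\Bigl(\lambda\sqrt{1-|\eta|^2/\lambda}-\lambda\Bigr).
\]
The function $g_\lambda$ does not depend on $i$, and it tends to $\widehat G$ in
$C^2$ on compact sets as $\lambda\to\infty$. By persistence we can fix $\lambda$ so
that, for every $j$, the restriction of $F$ to each of the $\ell$ hemispheres has
$m_j$ nondegenerate critical points of index $j$.

At such a point $x_0=(t_0,z_0)\in S_i$ we have $\nabla F(x_0)=\mu\,(x_0-o_i)$, where
$\mu$ is the outward normal derivative. The first coordinate of this equation reads
\[
  \lambda F(x_0)=\mu\,(t_0-3i),
\]
so $\mu>0$. Lemma~\ref{lem:wall} therefore applies to each of these finitely many
points. The resulting critical points of $V$ have distinct limits, so they are
distinct for large $p$. Finally, the points $a_j$ are distinct and tend to infinity.
Hence, for large $p$, the function \eqref{eq:configuration} is the potential
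\eqref{eq:potential} of $N+\ell$ positive charges.
\end{proof}

\section{Polynomials as limits of positive sums}\label{sec:polynomials}

We recall Gaussian quadrature \cite[\S\S3.3--3.4]{Sz}. Let $w$ be a positive
continuous function on an open interval $I$, with $\int_I|b|^\nu w(b)\dd b<\infty$
for all $\nu\ge0$. For every $N\ge1$ there are distinct nodes $b_1,\dots,b_N\in I$
and weights $\gamma_1,\dots,\gamma_N>0$ such that
\begin{equation}\label{eq:quadrature}
  \sum_{i=1}^N\gamma_ib_i^\nu=\int_Ib^\nu w(b)\dd b
  \qquad(0\le\nu<2N).
\end{equation}
The polynomial $\prod_i(b-b_i)^2-b^{2N}$ has degree less than $2N$, so
\begin{equation}\label{eq:quadrature-error}
  \int_Ib^{2N}w(b)\dd b-\sum_{i=1}^N\gamma_ib_i^{2N}
  =\int_I\prod_{i=1}^N(b-b_i)^2\,w(b)\dd b>0.
\end{equation}

The next lemma lets us add a polynomial with coefficients of either sign to a
positive sum. The cost is linear in the degree in one variable, provided that the
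degrees in the other variables stay bounded.

\begin{lemma}\label{lem:polynomial}
Let $E$ be a positive sum of length $L$ on $\R^m$, and let
$P(z)=\sum_\kappa p_\kappa z^\kappa$ be a real polynomial. Let $N_1,\dots,N_m$ be
positive integers such that, whenever $p_\kappa\ne0$,
\begin{equation}\label{eq:degree-condition}
  \kappa_j<N_j\quad(1\le j\le m),
  \qquad
  \|\kappa\|:=\sum_{j=1}^m\frac{\kappa_j}{N_j}<2.
\end{equation}
Given finitely many nondegenerate critical points of $P+E$, there is a positive sum
$G$ of length at most $L+N_1\cdots N_m$ such that $\widehat G$ has at least as many
nondegenerate critical points of each index.
\end{lemma}

\begin{proof}
Let $X_j$ be the set of nodes, and $(\gamma_{j,b})_{b\in X_j}$ the weights, of the
$N_j$-point quadrature for the standard normal density. Put
\[
  \Gamma_j(s)=\sum_{b\in X_j}\gamma_{j,b}\,e^{bs}.
\]
The moment generating function of that density is $e^{s^2/2}$, so
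\eqref{eq:quadrature} gives
\begin{equation}\label{eq:flat}
  \widehat\Gamma_j(s)=1+O(s^{2N_j}).
\end{equation}
The Vandermonde matrix of $X_j$ is invertible. Hence, for $0\le\nu<N_j$, some real
linear combination $\Gamma_{j,\nu}$ of the functions $e^{bs}$, $b\in X_j$, equals
$s^\nu+O(s^{\nu+1})$. Then also
\begin{equation}\label{eq:monomial}
  \widehat\Gamma_{j,\nu}(s)=s^\nu+O(s^{\nu+1}).
\end{equation}

Choose $W\in(0,2)$ larger than every $\|\kappa\|$ with $p_\kappa\neq0$. For
$\delta>0$ put $\Lambda_\delta=\diag(\delta^{1/N_1},\dots,\delta^{1/N_m})$ and
\begin{equation}\label{eq:G-delta}
  G_\delta(z)=\prod_{j=1}^m\Gamma_j(z_j)
  +\sum_\kappa p_\kappa\delta^{W-\|\kappa\|}\prod_{j=1}^m\Gamma_{j,\kappa_j}(z_j)
  +\delta^WE(\Lambda_\delta^{-1}z).
\end{equation}
The first two terms involve only frequencies in $X_1\times\dots\times X_m$. In the
first term each of these frequencies has a positive coefficient independent of
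$\delta$. In the second, all coefficients tend to zero with $\delta$. So, for small
$\delta$, the function $G_\delta$ is a positive sum of length at most
$L+N_1\cdots N_m$.

Multiply \eqref{eq:G-delta} by $\prod_je^{-z_j^2/2}$ and replace $z$ by
$\Lambda_\delta z$. By \eqref{eq:flat} and \eqref{eq:monomial}, the three terms become
\[
  1+O(\delta^2),\qquad \delta^W\bigl(P(z)+o(1)\bigr),\qquad
  \delta^W\bigl(E(z)+o(1)\bigr),
\]
uniformly on compact subsets of $\C^m$. All these functions are entire and $W<2$.
Therefore
\[
  \delta^{-W}\bigl(\widehat G_\delta(\Lambda_\delta z)-1\bigr)
  \longrightarrow P(z)+E(z)
\]
in $C^2$ on compact sets as $\delta\to0$. By persistence we may take $G=G_\delta$ with
$\delta$ small.
\end{proof}

\section{The valley and its critical points}\label{sec:valley}

We begin with the function of one variable that produces the oscillation.

\begin{lemma}[Oscillation lemma]\label{lem:oscillation}
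For every $k\ge1$ there is a positive sum $f$ of length $k$ on $\R$ such that
\[
  \varphi(u)=f(u)-\frac1u
\]
has $2k$ nondegenerate critical points $1<\tau_1<\dots<\tau_{2k}$ at which the signs
of $\varphi''$ alternate.
\end{lemma}

\begin{proof}
Let $w(b)=be^{-2b}$ on $(0,\infty)$, so that
$\int_0^\infty e^{-bs}w(b)\dd b=(2+s)^{-2}$. For
$\theta=(\gamma_1,\dots,\gamma_k,b_1,\dots,b_k)\in\R_{>0}^{2k}$ put
\[
  \psi_\theta(s)=\frac1{(2+s)^2}-\sum_{i=1}^k\gamma_ie^{-b_is}.
\]
The coefficient of $s^\nu$ in the Taylor series of $\psi_\theta$ at $0$ is
\begin{equation}\label{eq:coefficients}
  A_\nu(\theta)=\frac{(-1)^\nu}{\nu!}
  \Bigl(\int_0^\infty b^\nu w(b)\dd b-\sum_{i=1}^k\gamma_ib_i^\nu\Bigr).
\end{equation}
Let $\theta_0$ consist of the weights and nodes of the $k$-point quadrature for $w$.
By \eqref{eq:quadrature} and \eqref{eq:quadrature-error}, we have $A_\nu(\theta_0)=0$
for $\nu<2k$, and $A:=A_{2k}(\theta_0)>0$.

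The map $(A_0,\dots,A_{2k-1})$ is a local diffeomorphism at $\theta_0$. Indeed, by
\eqref{eq:coefficients}, a linear relation among the differentials of its components
amounts to a polynomial $h$ of degree less than $2k$ with
$h(b_i)=\gamma_ih'(b_i)=0$ for all $i$. Such a polynomial has $k$ distinct double
roots, so it is zero.

Consequently, for small $\varepsilon>0$ there are parameters
$\theta_\varepsilon\to\theta_0$ for which
\[
  \sum_{\nu<2k}A_\nu(\theta_\varepsilon)s^\nu
  =A\prod_{j=1}^{2k}(s-j\varepsilon)-As^{2k}.
\]
We have $A_{2k}(\theta_\varepsilon)\to A$, and the functions
$\psi_{\theta_\varepsilon}$ are uniformly bounded on the complex unit disc. Hence
\[
  \varepsilon^{-2k}\psi_{\theta_\varepsilon}(\varepsilon s)
  \longrightarrow A\prod_{j=1}^{2k}(s-j)
\]
uniformly on compact subsets of $\C$. For small $\varepsilon$, the function
$\psi_{\theta_\varepsilon}$ therefore has $2k$ simple positive zeros, at which the
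signs of its derivative alternate. Fix such an $\varepsilon$. With the parameters
$\theta_\varepsilon$ put
\[
  f(u)=\sum_{i=1}^k\frac{\gamma_i}{b_i}\,e^{-b_i(u-2)}.
\]
This is a positive sum of length $k$, and
$\varphi'(u)=\psi_{\theta_\varepsilon}(u-2)$.
\end{proof}

Now let $q=d-2\ge1$, and use coordinates $(y,u)=(y,u_1,\dots,u_q)$ on $\R^{d-1}$. Let
$T$ be the Chebyshev polynomial of degree $r$, defined by
$T(\cos\vartheta)=\cos r\vartheta$. It takes every value in $(-1,1)$ at $r$ real
points, and $T'\ne0$ at each of them. For a constant $C$ put
\[
  D(u)=u_1\cdots u_q,\qquad R(u)=\frac1{u_1}+\dots+\frac1{u_q}-C.
\]
The product $RD$ is a polynomial of degree at most $1$ in each $u_j$. Define
\begin{equation}\label{eq:model}
  P(y,u)=R(u)D(u)\bigl(D(u)T(y)^2-2T(y)\bigr),
  \qquad
  E(y,u)=\sum_{j=1}^qf(u_j),
\end{equation}
with $f$ as in Lemma~\ref{lem:oscillation}. Then $P$ is a polynomial of degree $2r$
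in $y$ and of degree at most $2$ in each $u_j$, and $E$ is a positive sum of length
$qk$. Completing the square gives, for $u_1,\dots,u_q>0$,
\begin{equation}\label{eq:valley}
  P+E=R(u)\bigl(D(u)T(y)-1\bigr)^2+C+\sum_{j=1}^q\varphi(u_j).
\end{equation}
The critical points we need lie on the valley $D(u)T(y)=1$.

\begin{lemma}\label{lem:valley}
Let $u\in\{\tau_1,\dots,\tau_{2k}\}^q$ and $R(u)\ne0$. Then there are $r$ values of
$y$ for which $(y,u)$ is a nondegenerate critical point of $P+E$. Its index is the
number of negative entries in the list
\begin{equation}\label{eq:signs}
  R(u),\ \varphi''(u_1),\ \dots,\ \varphi''(u_q).
\end{equation}
\end{lemma}

\begin{proof}
Since $D(u)>1$, the equation $T(y)=1/D(u)$ has $r$ real solutions, and $T'\ne0$ at
each. Near each of the corresponding points we may replace the coordinate $y$ by
$v=D(u)T(y)-1$. By \eqref{eq:valley}, the function becomes
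\[
  R(u)v^2+C+\sum_{j=1}^q\varphi(u_j).
\]
At $v=0$ and the given $u$ its gradient vanishes, and its Hessian is
$\diag\bigl(2R(u),\varphi''(u_1),\dots,\varphi''(u_q)\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
(a) Take $G(z)=\sum_{j=1}^ke^{-j^2h^2/2}e^{jhz}$ with $h>0$, so that
$\widehat G(z)=\sum_{j=1}^ke^{-(z-jh)^2/2}$. As $h\to\infty$,
\begin{align*}
  \widehat G(jh+s)&\longrightarrow e^{-s^2/2} &&(1\le j\le k),\\
  e^{h^2/8}\,\widehat G\bigl((j+\tfrac12)h+s/h\bigr)&\longrightarrow2\cosh(s/2)
  &&(1\le j<k),
\end{align*}
in $C^2$ on compact sets. Persistence at $s=0$ gives the required maxima and minima.

(b) Take $q=1$ and $C=0$. Then $R=1/u$ and
\[
  P=uT(y)^2-2T(y).
\]
Since $R(\tau_i)>0$, Lemmas~\ref{lem:oscillation} and \ref{lem:valley} give $kr$
nondegenerate critical points of $P+E$ of index $0$ and $kr$ of index $1$. Condition
\eqref{eq:degree-condition} holds with $N_1=2r+1$ for $y$ and $N_2=2$ for $u$.
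Lemma~\ref{lem:polynomial} gives a sum of length at most $k+2(2r+1)$.

(c) Choose $\tau$ with $\tau_k<\tau<\tau_{k+1}$ and take $C=q/\tau$. Then $R(u)>0$ if
all $u_j$ belong to $\{\tau_1,\dots,\tau_k\}$, and $R(u)<0$ if all $u_j$ belong to
$\{\tau_{k+1},\dots,\tau_{2k}\}$. On each of these two sets $\varphi''$ takes each sign
$k/2$ times. Hence every pattern of $q+1=d-1$ signs in \eqref{eq:signs} occurs for at
least $(k/2)^q$ points $u$. By Lemma~\ref{lem:valley}, the function $P+E$ has at least
$r(k/2)^q$ nondegenerate critical points of each index $0,\dots,d-1$.

Apply Lemma~\ref{lem:polynomial} with $N_1=2r+1$ for $y$, and with $2q+1\ge3$ for each
of the variables $u_j$. Condition \eqref{eq:degree-condition} holds, because every
monomial of $P$ satisfies
\[
  \|\kappa\|\le\frac{2r}{2r+1}+\frac{2q}{2q+1}<2.
\]
The resulting sum has length at most $qk+(2r+1)(2q+1)^q$, as claimed.
\end{proof}

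\section{Genericity and proofs of the theorems}\label{sec:genericity}

The following standard adjustment, also used in \cite{ABK,Du}, brings the number of
charges up to $n$ and removes degenerate equilibria.

\begin{lemma}\label{lem:genericity}
Fix $\alpha>0$, a configuration of at most $n$ positive charges in $\R^d$, and finitely
many of its nondegenerate equilibria. There is a configuration of exactly $n$ positive
charges that has at least as many equilibria of each index, and whose equilibria are
all nondegenerate and finite in number.
\end{lemma}

\begin{proof}
Place the missing charges at new points away from the given equilibria. If they are
weak enough, the given equilibria persist.

The Hessian of $|x-a_1|^{-2\alpha}$ is invertible: its eigenvalues are
$2\alpha(2\alpha+1)$ and $-2\alpha$, multiplied by $|x-a_1|^{-2\alpha-2}$. So the map
$(a_1,x)\mapsto\nabla V_\alpha(x)$ is a submersion. By parametric transversality, all
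equilibria are nondegenerate for almost every $a_1$. Choose such an $a_1$ so close to
the original one that the given equilibria persist. The equilibria of positive charges
lie in the convex hull of the charges and avoid a neighborhood of each charge. They
therefore form a compact discrete set, which is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $r=\lfloor(n-2)/12\rfloor$ and $k=\ell=4r$ in \eqref{eq:cubic-count}. This
gives $32r^3$ nondegenerate equilibria from at most $12r+2\le n$ charges. Now apply
Lemma~\ref{lem:genericity}.

(b) Take $\ell=\lfloor n/2\rfloor$ and $k=n-\ell$. Propositions~\ref{prop:grid}(a) and
\ref{prop:replication} and Lemma~\ref{lem:genericity} give $n$ positive charges in the
plane whose equilibria are all nondegenerate, with
\begin{equation}\label{eq:planar-minima}
  m_0\ge\ell(k-1)=\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor
\end{equation}
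local minima. There are no local maxima, since $\Delta V_\alpha>0$. The field
$\nabla V_\alpha$ has winding number $1$ on a large circle and on a small circle about
each charge. So the number $m_1$ of saddles satisfies $m_0-m_1=1-n$, and the number of
equilibria is
\[
  2m_0+n-1\ge2\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor+n-1
  =\Bigl\lfloor\frac{n^2-1}2\Bigr\rfloor.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $d=2$ use \eqref{eq:planar-minima} and $m_1\ge m_0$. For $d\ge3$ put
$K=3(2d-3)^{d-2}+d$ and $n_d=2K$. Given $n\ge n_d$, let $k$ be the largest even integer
not exceeding $n/K$. Then $k\ge n/(2K)$. Apply Propositions~\ref{prop:grid}(c) and
\ref{prop:replication} with $r=\ell=k$. The number of charges is at most
\[
  (d-1)k+(2k+1)(2d-3)^{d-2}\le Kk\le n.
\]
The number of nondegenerate equilibria of each index less than $d$ is at least
\[
  k^2(k/2)^{d-2}\ge4\,(4K)^{-d}\,n^d.
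\]
Lemma~\ref{lem:genericity} completes the proof.
\end{proof}

\section{Sharpness and limits of the method}\label{sec:limits}

For $n=3$, Theorem~\ref{thm:main}(b) gives $4$ equilibria, which is the maximum by
\cite{MC}. For large $n$ it gives about half of Maxwell's number, with all charges in
one plane. No attempt was made to optimize the constant $1/54$ in part (a). As it
stands, $62$ charges give $4000$ equilibria, against Maxwell's $3721$.

The parameters $\varepsilon$, $\delta$, $\lambda$ and $\alpha$ are chosen in this
order, and we have not estimated $\alpha_0(n)$. The strengths in
\eqref{eq:configuration} are also very unequal. So the theorems say nothing about equal
charges, or about the growth in $n$ when $\alpha$ is held fixed. For a fixed integer
$\alpha$, clearing denominators and applying B\'ezout's theorem gives the upper bound
$\bigl(2(\alpha+1)(n-1)+1\bigr)^d$. It has the same power of $n$ as
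Theorem~\ref{thm:general}, but it is not a matching bound, because our $\alpha$ depends
on $n$.

The method does not reach the Coulomb potential in $\R^3$. Half of the equilibria in
\eqref{eq:cubic-count} are local minima, which a harmonic function cannot have.
Moreover, replication works because the translation that carries $S_i$ to $S_{i+1}$
multiplies $F$ by a constant. The potential of a single charge acquires this property
only in the limit \eqref{eq:far-charge}.

\section{Final remarks}

\noindent
{\bf 1.} Our potentials are harmonic in a larger space. Take an integer $d'$ so large
that $\alpha=(d'-2)/2\ge\alpha_0(n,d)$ and $d'\ge d$, and regard $\R^d$ as a subspace of
$\R^{d'}$. Then $V_\alpha$ is the Newtonian potential of the charges in $\R^{d'}$. At an
equilibrium, the Hessian splits into the Hessian in $\R^d$ and a negative multiple of the
identity in the normal directions. So the equilibria remain nondegenerate.

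\smallskip
\noindent
{\bf 2.} Strengths that depend exponentially on $\alpha$ lead to multiplicatively
weighted Voronoi diagrams; see \cite{EFO}. Aurenhammer and Edelsbrunner \cite{AE} showed
that such a diagram in the plane can have quadratically many vertices. A vertex need not
give an equilibrium, but Theorem~\ref{thm:main}(b) may be seen as the counterpart of
their result. In $\R^3$ the further factor of $n$ comes from the cancellation in
\eqref{eq:valley}, and not from a competition between nearest charges.

\smallskip
\noindent
{\bf 3.} Two questions remain. Is the number of nondegenerate equilibria of $n$ positive
charges in $\R^d$ at most $C_dn^d$ for all $\alpha$? Theorem~\ref{thm:general} shows that
this order would be sharp, and the analogous linear bound for the restriction of
$V_\alpha$ to a line holds for all $\alpha$ \cite{DuLine,Ol}. And can positive charges in
$\R^3$ exceed Maxwell's quadratic order when $\alpha=1/2$?

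\end{document}
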